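\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\g}[3]{[#1\!\to\!#2]_{#3}}
\newcommand{\CNOT}{controlled-\textsc{not}}

\begin{document}
\title{The number of controlled-transfer gates needed to prepare a pseudo-pure state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Controlled-transfer gates can turn the thermal state of two or three nuclear spins into a pseudo-pure state of maximal purity. We give exact networks for any number $n$ of spins, with all angles in closed form. They use $4n-7$ gates on a linear chain and fewer than $3n+\log_2n$ gates when all pairs are coupled, and we prove that the constants $4$ and $3$ cannot be lowered. A chain network of $6n-8$ gates does the same job without any knowledge of the individual polarizations.
\end{abstract}
\maketitle

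A quantum computation with nuclear magnetic resonance (NMR) normally starts from a \textit{pseudo-pure state} \cite{Cory97,Gershenfeld97},
\begin{equation}
(1-\delta)\,2^{-n}\mathbf{1}+\delta\ket{0\dots0}\bra{0\dots0}.
\end{equation}
This has to be made from the high-temperature thermal state
\begin{equation}\label{eq:thermal}
\rho=2^{-n}\Big(\mathbf{1}+\sum_{i=1}^n\varepsilon_iZ_i\Big),
\end{equation}
where $Z_i$ is the Pauli $z$ operator of spin $i$ and $\varepsilon_i>0$ is its polarization. As usual we work to first order in the polarizations, so ``exact'' means exact for Eq.~\ref{eq:thermal}. An average of unitary operations cannot raise the largest eigenvalue of $\rho$, and so $\delta\le E/(2^n-1)$, where $E=\sum_i\varepsilon_i$. This limit is exponentially small \cite{Warren97}, which makes it important to reach it, and to do so with a short sequence.

Exhaustive temporal averaging reaches the limit with $2^n-1$ experiments of $O(n^2)$ gates each, and randomized flip and swap reaches it in the mean over a random choice of experiments \cite{Knill98}. Spatial averaging \cite{Cory98} needs only one experiment. It has been extended to any number of spins \cite{Sakaguchi00} and to line-selective pulses \cite{Peng01}, but its usual forms give up part of the signal \cite{Jones11}. Sequences of linear length are known when one spin is set aside as a label \cite{Sharf00,Knill00}. The work closest to ours is that of Kawamura, Rowland and Jones \cite{KRJ}, who introduced controlled-transfer gates as a form of spatial averaging that loses no purity. They gave a two-gate network for two spins, and found by numerical search that five gates are necessary and sufficient for three. We know of no published exact network of these gates for general $n$, and of no lower bound beyond that search.

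Here we determine the number of gates to leading order. Let $L(n)$ be the smallest number of controlled-transfer gates that prepares the pseudo-pure state with $\delta=E/(2^n-1)$ in a homonuclear system. Let $L_{\rm ch}(n)$ be the same number when only nearest neighbours in a chain may interact. We prove that
\begin{align}
4n-O\big(\sqrt{n\log n}\big)&\le L_{\rm ch}(n)\le 4n-7 &&(n\ge3),\label{eq:mainchain}\\
3n-O(n/\log n)&\le L(n)\le 3n+\lfloor\log n\rfloor-6 &&(n\ge4),\label{eq:mainfull}
\end{align}
with all logarithms to base two. Thus $L_{\rm ch}(n)/n\to4$ and $L(n)/n\to3$. The same limits hold for heteronuclear systems whose polarizations have bounded ratios.

\section{Controlled-transfer gates}

A controlled-transfer gate rotates a target spin $a$ through an angle $\theta$, conditional on a control spin $b$, and then removes the resulting coherences with a field gradient \cite{KRJ}. Its effect on a diagonal state is
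\begin{equation}
\rho\longrightarrow(1-t)\rho+t\,U\rho U^\dagger,\qquad t=\sin^2(\theta/2),
\end{equation}
where $U$ is the corresponding \CNOT\ gate. Any $t\in[0,1]$ is available, with $\theta=\arccos(1-2t)$.

It is easiest to follow product operators. For a string $s$ of $n$ bits put $Z^s=\prod_iZ_i^{s_i}$, and write
\begin{equation}
\rho=2^{-n}\Big(\mathbf{1}+E\sum_{s\ne0}w(s)Z^s\Big).
\end{equation}
The thermal state has \textit{weight} $w(e_i)=\gamma_i=\varepsilon_i/E$ on the string $e_i$ whose only $1$ is at position $i$. Since $\ket{0\dots0}\bra{0\dots0}=2^{-n}\sum_sZ^s$, the desired state is the one in which every non-zero string has weight
\begin{equation}
c=1/(2^n-1).
\end{equation}
Conjugation by $U$ sends $Z_a$ to $Z_aZ_b$ and fixes the other $Z_i$, so it adds $s_a$ to $s_b$ modulo two. We denote the gate by
\begin{equation}
\g{a}{b}{t},
\end{equation}
and call $a$ its \textit{sender} and $b$ its \textit{receiver}. Note that the sender is the target spin and the receiver is the control spin. Sequences of gates are applied from left to right.

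The weights are therefore the probabilities of a random walk on non-zero strings. The walk starts at $e_i$ with probability $\gamma_i$. Each gate, independently, either \textit{fires} with probability $t$, adding the sender's bit to the receiver's, or \textit{fails} and does nothing. Our task is to make the final string exactly uniform. Questions of this kind have been studied for random swaps \cite{Angel,Groenland,Janzer} and for general finite groups, where any group element counts as one step \cite{Amir}. Our networks borrow two devices from that work: a sweep that leaves a prescribed share of probability at each site, and the division of a uniform distribution into blocks whose sizes are powers of two.

In writing strings we use $u$ for an independent uniformly random bit. For example, weight $x$ on $u^210$ means weight $x/4$ on each of $0010$, $0110$, $1010$ and $1110$.

\section{Linear chains}

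Put $\Gamma_k=\gamma_1+\dots+\gamma_k$, and suppose that $n\ge3$ and
\begin{equation}\label{eq:cond}
\Gamma_k\ge(2^k-1)c\qquad(1\le k\le n-2).
\end{equation}
This always holds in a homonuclear system, because there $\Gamma_k=k/n$ and $(2^k-1)/k$ increases with $k$.

We first correlate all the polarization with one spin, as in Ref.~\cite{Sharf00}. The gates
\begin{equation}\label{eq:collect}
\g{n}{n-1}{1}\;\g{n-1}{n-2}{1}\cdots\g{2}{1}{1}
\end{equation}
take $e_j$ to $1^j0^{n-j}$. We then pass through states $S_1,\dots,S_n$, where $S_k$ consists of
\begin{enumerate}
\item[(i)] weight $c$ on each non-zero string supported on the first $k-1$ spins;
\item[(ii)] weight $M_k=\Gamma_k-(2^{k-1}-1)c$ on $u^{k-1}10^{n-k}$;
\item[(iii)] weight $\gamma_j$ on $u^{k-1}1^{j-k+1}0^{n-j}$ for each $j>k$.
\end{enumerate}
Equation~\ref{eq:collect} produces $S_1$, and $S_n$ is the desired state because $M_n=2^{n-1}c$.

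The step from $S_k$ to $S_{k+1}$, for $k\le n-2$, is
\begin{equation}\label{eq:step}
\g{k+1}{k}{1}\;\g{k}{k+1}{t_k}\;\g{k+1}{k}{1/2},\qquad t_k=1-\frac{2^{k-1}c}{M_k},
\end{equation}
and Eq.~\ref{eq:cond} ensures that $0\le t_k\le1$. On bits $k$ and $k+1$ these three gates act as
\begin{equation}\label{eq:action}
00\to00,\qquad 10\to(1-t_k)\,10+t_k\,u1,\qquad 11\to u1.
\end{equation}
Part (i) is untouched. Part (ii) leaves weight $2^{k-1}c$ on $u^{k-1}10^{n-k}$, which completes part (i) of $S_{k+1}$. The rest of part (ii) and the term $j=k+1$ of part (iii) go to $u^k10^{n-k-1}$, with total weight $M_k-2^{k-1}c+\gamma_{k+1}=M_{k+1}$. The other terms become part (iii) of $S_{k+1}$.

The last step needs only two gates. In units of $2^{n-2}c$, the state $S_{n-1}$ has weight $3-\beta$ on $u^{n-2}10$ and weight $\beta=\gamma_n/(2^{n-2}c)$ on $u^{n-2}11$. We want unit weight on each of the endings $10$, $11$ and $01$, which is the two-spin problem of Ref.~\cite{KRJ}. It is solved by
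\begin{equation}\label{eq:last}
\begin{cases}
\g{n}{n-1}{1/\beta}\;\g{n-1}{n}{1/2}&\text{if }\beta\ge1,\\[2pt]
\g{n-1}{n}{(2-\beta)/(3-2\beta)}\;\g{n}{n-1}{1/2}&\text{if }\beta<1.
\end{cases}
\end{equation}
In each case the first gate leaves unit weight on one ending ($01$ and $10$ respectively), and the second equalizes the other two.

Finally, the last gate of Eq.~\ref{eq:collect} cancels the first gate of the step $k=1$. The network therefore has $(n-1)+3(n-2)+2-2=4n-7$ gates, which is the upper bound in Eq.~\ref{eq:mainchain}. For three homonuclear spins it reads
\begin{equation}
\g{3}{2}{1}\;\g{1}{2}{4/7}\;\g{2}{1}{1/2}\;\g{3}{2}{6/7}\;\g{2}{3}{1/2}.
\end{equation}
The two unusual angles are $\arccos(-1/7)$ and $\arccos(-5/7)$. Apart from the order of the first two gates, which commute, this is the first of the two chain networks found numerically in Ref.~\cite{KRJ}.

\section{Fully coupled spin systems}

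When long-range gates are allowed, most spins can be attached to a single hub at a cost of three gates each. Consider a homonuclear system with $n\ge4$. Put $m=n-\lfloor\log n\rfloor$, and take spin $h=m+1\le n-1$ as the hub. The $n-1$ gates
\begin{equation}\label{eq:collect2}
\g{n}{n-1}{1}\cdots\g{h+1}{h}{1}\;\g{m}{h}{1}\cdots\g{1}{h}{1}
\end{equation}
take $e_i$ to $e_i+e_h$ for $i\le m$, and take $e_j$ to $e_h+\dots+e_j$ for $j\ge h$. Next, for $i=1,\dots,m$ in turn, apply
\begin{equation}\label{eq:hub}
\g{i}{h}{\tau_i}\;\g{h}{i}{1/2},\qquad \tau_i=2^{i-1}c/\gamma_i.
\end{equation}
These gates exist because $n\le2^{\lfloor\log n\rfloor+1}-1$ gives $2^{m-1}n\le2^n-1$, so that $\tau_i\le1$.

We claim that before the $i$th pair each non-zero string supported on the first $i-1$ spins has weight $c$. In all the remaining weight, bits $1,\dots,i-1$ are uniform and the other bits are as Eq.~\ref{eq:collect2} left them, so in particular $s_h=1$. This is true for $i=1$. If it is true for $i$, then the only walks with $s_i=1$ are those that began at $e_i$. The first gate of the pair clears the hub for a weight $\tau_i\gamma_i=2^{i-1}c$ of these, placing it on $u^{i-1}10^{n-i}$. The second gate randomizes bit $i$ wherever the hub is still set. This proves the claim for $i+1$.

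After $m$ pairs the state is $S_h$, and we finish with Eq.~\ref{eq:step} for $k=h,\dots,n-2$ and Eq.~\ref{eq:last}. The last gate of Eq.~\ref{eq:collect2} and the gate that follows it combine into $\g{1}{h}{1-\tau_1}$. The total is
\begin{equation}\label{eq:count}
(n-1)+2m+3(n-1-h)+2-1=4n-m-6,
\end{equation}
which is the upper bound in Eq.~\ref{eq:mainfull}. Four, five, six and seven spins take $8$, $11$, $14$ and $17$ gates. Table~\ref{tab:four} follows the four-spin network gate by gate.

\begin{table}[t]
\begin{tabular}{|l|l|l|}
\hline
gates&weights still to be mixed&weights that are now final\\\hline
$\g{4}{3}{1}\;\g{2}{3}{1}$&$1000{:}\,15,\quad0010{:}\,15,\quad0110{:}\,15,\quad0011{:}\,15$&\\
$\g{1}{3}{11/15}$&$1010{:}\,11,\quad0010{:}\,15,\quad0110{:}\,15,\quad0011{:}\,15$&$1000{:}\,4$\\
$\g{3}{1}{1/2}$&$u010{:}\,26,\quad u110{:}\,15,\quad u011{:}\,15$&\\
$\g{2}{3}{8/15}$&$u010{:}\,26,\quad u110{:}\,7,\quad u011{:}\,15$&$u100{:}\,8$\\
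$\g{3}{2}{1/2}$&$uu10{:}\,33,\quad uu11{:}\,15$&\\
$\g{3}{4}{17/18}$&$uu11{:}\,32$&$uu10{:}\,16$\\
$\g{4}{3}{1/2}$&&$uu01{:}\,16,\quad uu11{:}\,16$\\\hline
\end{tabular}
\caption{An eight-gate network for four homonuclear spins. Weights are in units of $1/60$, and every non-zero string ends with weight $4$.}
\label{tab:four}
\end{table}

\section{Heteronuclear spin systems}

The chain network works for any polarizations that satisfy Eq.~\ref{eq:cond}. Suppose that no polarization exceeds another by more than a fixed factor $R$, and put $d=n-k$. Then $\Gamma_k\ge1/(1+Rd/k)$ and $(2^k-1)c<2^{-d}$, so it is enough to have $1+Rd/k\le2^d$. This is always true for $k\ge R$, and it is true for $k<R$ once $n$ is large. In the hub network we may take $m=n-\lceil\log(Rn)\rceil$, which keeps $\tau_i\le1$ because $\gamma_i\ge1/(Rn)$. Equation~\ref{eq:count} then gives $3n+O(\log n)$ gates.

A somewhat longer chain network works for all polarizations, even unknown ones. Apply Eq.~\ref{eq:collect}, followed by the three gates of Eq.~\ref{eq:step} for $k=1,\dots,n-1$ with every $t_k$ replaced by $1$. After the cancellation there are $4n-6$ gates, and by Eq.~\ref{eq:action} they take every $e_j$ to $u^{n-1}1$. The state is then
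\begin{equation}
2^{-n}\Big(\mathbf{1}+E\ket{0\dots00}\bra{0\dots00}-E\ket{0\dots01}\bra{0\dots01}\Big).
\end{equation}
As in randomized flip and swap \cite{Knill98}, it remains to spread a single population deficit over all the excited states.

For this we follow populations rather than product operators. On a basis state $\ket{x}$ the gate $\g{a}{b}{t}$ adds $x_b$ to $x_a$ with probability $t$. For $k=n,n-1,\dots,2$ apply
\begin{equation}
\g{k-1}{k}{1-1/(2^k-1)}\;\g{k}{k-1}{1/2}.
\end{equation}
Before the pair $k$, a fraction $c$ of the deficit lies on each excited state whose first $k$ bits vanish, and the remaining fraction $2^{n-k}(2^k-1)c$ lies on $0^{k-1}1u^{n-k}$. The pair leaves $2^{n-k}c$ of the latter where it is and moves the rest to $0^{k-2}1u^{n-k+1}$, which is the same situation for $k-1$. At the end $2^{n-1}c$ lies on $1u^{n-1}$, so the deficit is uniform.

The whole network has $6n-8$ nearest-neighbour gates, with angles that depend only on $n$. It is exact for every state of the form of Eq.~\ref{eq:thermal}. The asymptotic networks of Ref.~\cite{KRJ} accept arbitrary diagonal states, but in general only approach the pseudo-pure state in a limit.

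\section{A lower bound for chains}

Both lower bounds hold under weak assumptions, which include exact preparation for all bounded polarization ratios. We suppose that $n$ is large, that every $\gamma_i\ge n^{-2}$, and that the final weights satisfy
\begin{equation}\label{eq:loose}
2^{-n}/n\le w(s)\le n\,2^{-n}\qquad(s\ne0).
\end{equation}
We shall repeatedly use one consequence. If an event confines the final string to a set of $K$ strings, then
\begin{equation}\label{eq:confine}
\Pr(\text{event})\le Kn\,2^{-n}.
\end{equation}

Consider a chain network with at most $4n$ gates, as otherwise there is nothing to prove. Call a gate \textit{firm} if $t\ge1-n^{-2}$, and \textit{soft} otherwise. We show that there are nearly $n$ soft gates and nearly $3n$ firm ones.

By Eq.~\ref{eq:loose} the final string has entropy at least $n-\log n$. It is determined by the starting point, which has entropy at most $\log n$, and by which gates fire. A soft gate contributes at most one bit, and all the firm gates together contribute $O(n^{-1}\log n)$. Hence there are at least $n-2\log n-1$ soft gates.

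To count firm gates put $D=\lceil\sqrt{n/\log n}\,\rceil$ and $B=\lceil15D\log n\rceil$. Call the bond between spins $k$ and $k+1$ \textit{ordinary} if $B\le k\le n-B$ and it carries at most $D$ gates. All but $O(\sqrt{n\log n})$ bonds are ordinary. We claim that at most four ordinary bonds carry fewer than three firm gates. The lower bound in Eq.~\ref{eq:mainchain} follows at once from this claim and the count of soft gates.

Suppose that there are five such bonds. With probability at least $n^{-10D}$, all the firm gates on them fire and all the soft gates on them fail. Say that $e_j$ \textit{crosses} a bond if the walk from $e_j$ at some time has a $1$ on the far side of it. A walk that does not cross an ordinary bond ends in a set of at most $2^{n-B}$ strings. By Eq.~\ref{eq:confine} and $\gamma_j\ge n^{-2}$, the probability that a given $e_j$ does not cross a given ordinary bond is at most $n^32^{-B}$. Since $5n^42^{-B}<n^{-10D}$, some choice of firing gates has both of the following properties: each of the five bonds carries at most two gates that fire, and every $e_j$ crosses all five. Fix this choice, which is a circuit of \CNOT\ gates. We show that no such circuit exists.

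Both $e_1$ and $e_n$ cross, so each of the five bonds carries exactly one gate sent leftwards and one sent rightwards. On at least three bonds these occur in the same order, and by reflecting the chain we may assume that the leftward gate is first. Number these three bonds $1$, $2$, $3$ from the left. Since $e_n$ crosses them in the order $3,2,1$ and $e_1$ in the order $1,2,3$, the six gates occur in the order
\begin{equation}\label{eq:order}
\text{leftward on }3,\,2,\,1;\qquad\text{then rightward on }1,\,2,\,3.
\end{equation}

Now run the circuit on an arbitrary string $v$. Let $P_i$ and $Q_i$ be the parities of $v$ to the left and to the right of bond $i$. Let $\lambda_i$ and $\mu_i$ be the bits sent by the leftward and rightward gates on that bond. Both are linear functions of $v$ modulo two. The bit $\lambda_i$ cannot depend on the left side, and it equals $1$ for every $e_j$ on the right. The bit $\mu_i$ equals $1$ for every $e_j$ on the left, and it can depend on the right side only through $\lambda_i$. Therefore
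\begin{equation}\label{eq:bits}
\lambda_i=Q_i,\qquad\mu_i=P_i+\alpha_iQ_i
\end{equation}
for some constants $\alpha_i\in\{0,1\}$. Two choices of $v$ give contradictory values for $\alpha_2$.

First let $X$ be the set of spins between bonds $1$ and $2$. Until the leftward gate on bond $2$, the bits of $X$ are changed only by gates inside $X$, which act invertibly. We can therefore choose $v$ on $X$ so that just before that gate the only $1$ in $X$ is on its receiver. Take $v$ to be zero on the left of $X$ and equal to $e_n$ on the right. Then $\lambda_2=Q_2=1$, so the gate clears $X$, and everything to the left of bond $2$ is zero from then on. Hence $\lambda_1=\mu_2=0$. But $\lambda_1=Q_1=P_2+1$, so $P_2=1$, and $\mu_2=1+\alpha_2$. This forces $\alpha_2=1$.

Next let $Y$ be the set of spins between bonds $2$ and $3$, and take $v$ to be zero on the right of $Y$. Then $\lambda_3=Q_3=0$, so $Y$ is changed only by its own gates until the rightward gate on bond $2$. Choose $v$ on $Y$ so that just before that gate the only $1$ in $Y$ is on its receiver. Choose $v$ on the left of $Y$ so that its total parity is $1$. Since $\alpha_2=1$ we have $\mu_2=P_2+Q_2=1$. The gate clears $Y$, which stays zero, and so $\mu_3=0$. But Eq.~\ref{eq:bits} gives $\mu_3=P_3=1$. This contradiction proves the claim.

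\section{A lower bound for fully coupled systems}

Polarization from each spin has to reach almost every other spin. This resembles the one-way gossip problem, which takes $2n-2$ messages \cite{Harary}, and it accounts for only two of the three gates per spin. The third is needed to give the correct weight to strings that vanish on a large set of spins. Those strings can be made early or late in the network, and we show that the total cost is the same either way.

Consider any network with at most $3n$ gates, under the assumptions of the last section. In this section put $D=n^{1/3}$, and call a gate firm if $t\ge1-2^{-D}$.

\subsection{Cutting the network}

At least $n-3n^{2/3}$ spins send at most $D$ gates each. Every such spin $i$ must send a firm gate. Otherwise the walk would start at $e_i$ and stay there with probability at least $n^{-2}2^{-D^2}$, contrary to Eq.~\ref{eq:confine}. \textit{Mark} the first firm gate sent by each of these spins, and cut the network just before the last marked gate. Let there be $H$ marked and $F$ unmarked gates before the cut, so that
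\begin{equation}\label{eq:H}
n-3n^{2/3}-1\le H\le n.
\end{equation}

Let $j$ be the sender of the last marked gate. Before the cut it has sent at most $D$ gates, none of them firm, so $e_j$ still has weight at least $n^{-2}2^{-D^2}$ there. Let $\Sigma$ be the set of final strings that can arise from $e_j$ at the cut. Equation~\ref{eq:confine} gives
\begin{equation}\label{eq:Sigma}
|\Sigma|\ge2^{n-\Lambda},\qquad\Lambda=n^{2/3}+3\log n.
\end{equation}

Let $W$ be the number of strings whose weight at the cut is at least $2^{-n}/n$, and put $\kappa=\lceil2n/D\rceil$. The probability that $\kappa$ or more marked gates fail is at most $n^\kappa2^{-D\kappa}<2^{-n}/n$. Each of the $W$ strings can therefore be reached with fewer than $\kappa$ such failures. Counting starting points, sets of failed marked gates, and outcomes of unmarked gates, we obtain
\begin{equation}\label{eq:W}
W\le n\,(n+1)^\kappa\,2^F.
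\end{equation}

\subsection{Gates after the cut}

At the cut we call spin $j$, and no other spin, \textit{reached}. Afterwards a spin becomes reached when it receives a gate from a reached spin, whether or not that gate fires. A gate after the cut is
\begin{itemize}
\item \textit{idle} if its sender has not yet been reached;
\item \textit{opening} if its sender has been reached and its receiver has not;
\item \textit{repeat} if both have already been reached.
\end{itemize}
Let the numbers of these be $N_{\rm i}$, $N_{\rm o}$ and $N_{\rm r}$. Each spin receives at most one opening gate. In a walk that is at $e_j$ at the cut, a spin has bit zero until it is reached. Hence $|\Sigma|\le2^{N_{\rm o}+1}$, and
\begin{equation}\label{eq:No}
N_{\rm o}\ge n-\Lambda-1.
\end{equation}

Form an undirected graph on the spins with one edge for each repeat gate, allowing multiple edges. A connected component has at least as many edges as vertices unless it is a tree, so at least $n-N_{\rm r}$ components are trees. Put $\ell=\lfloor(\log n)/10\rfloor$, and call a tree component with at most $\ell$ spins a \textit{cell}. There are at least $n-N_{\rm r}-n/\ell$ cells.

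Two different cells $C$ and $C'$ are \textit{linked} if an opening gate runs between them, say from $a\in C$ to $b\in C'$. We claim that in this case no string in $\Sigma$ agrees with $e_b$ on $C\cup C'$.

To see this, let $A$ consist of $C$ together with all spins from which a non-empty directed path of repeat gates leads to $b$, disregarding the order of the gates in time. Since $C'$ is a tree, $b\notin A$. Also $A\subset C\cup C'$, and every repeat gate with receiver in $A$ has its sender in $A$. Take a walk from $e_j$ at the cut whose final string vanishes on $A$, and undo its gates one at a time. The string continues to vanish on $A$. Indeed, an idle gate has sender bit zero, the receiver of an opening gate was zero before that gate, and a repeat gate into $A$ has its sender in $A$. Now $b$ is zero at the cut, and every gate it receives is either idle or sent from $A$. So $b$ is zero at the end, which proves the claim.

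Take a maximal collection of disjoint pairs of linked cells, say $r$ pairs. Each pair excludes one pattern on its own set of at most $2\ell$ spins, so $|\Sigma|\le2^n(1-4^{-\ell})^r$. Comparing with Eq.~\ref{eq:Sigma} gives $r\le4^\ell\Lambda=O(n^{13/15})$. Discard these $2r$ cells and call the remaining family $\mathcal{C}$. By maximality, no two cells of $\mathcal{C}$ are linked.

We now discard at most one more cell for each idle gate. Let its sender be $a$. If $a$ lies in a cell of $\mathcal{C}$, discard that cell. If it does not, but $a$ receives its opening gate from a cell of $\mathcal{C}$, discard that cell instead. Let $G$ be the union of the $\nu$ surviving cells, so that
\begin{equation}\label{eq:nu}
\nu\ge n-N_{\rm r}-N_{\rm i}-O(n/\log n).
\end{equation}
The sender $a$ of an idle gate now has two properties: it is not in $G$, and it does not receive an opening gate from $G$. For the second property, note that if $a$ lies in a cell of $\mathcal{C}$, then the only cell of $\mathcal{C}$ that can send its opening gate is its own, which has been discarded.

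\subsection{Tracing strings back to the cut}

Consider any walk whose final string is supported on $G$. It need not be at $e_j$ at the cut. We claim that the surviving cells on which it is non-zero are the same at the cut as at the end.

Undo the gates one at a time. We show that the following statement remains true: every $1$ outside $G$ is on a spin that has not yet been reached, and whose opening gate is sent from $G$. It holds at the end, and undoing a gate that changes nothing preserves it. So consider a gate that changes the string. Its sender $a$ then has bit $1$.

If $a$ were outside $G$, the statement would make this an idle gate whose sender is opened from $G$, which is impossible. Hence $a\in G$, and so the gate is not idle. If it is a repeat gate, its receiver is in the same cell as $a$. If it is an opening gate, its receiver is in the same cell or outside $G$, because surviving cells are not linked. In the latter case the receiver is not yet reached before the gate and is opened from $G$. The statement is preserved in every case.

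It follows that bits in $G$ are changed only by gates with both spins in one cell. Such a change needs a sender bit $1$, which it leaves in place, so the cell is non-zero both before and after. This proves the claim.

For each of the $2^\nu-1$ non-empty sets of surviving cells, choose a final string supported on $G$ and non-zero on exactly those cells. Every gate is an average of two permutations of the strings. The final weight of the chosen string is therefore a weighted average of the weights, at the cut, of the strings that can lead to it. By Eq.~\ref{eq:loose}, one of these has weight at least $2^{-n}/n$. By the claim, different sets of cells give different strings at the cut. Thus $W\ge2^\nu-1$, and Eq.~\ref{eq:W} gives
\begin{equation}\label{eq:F}
F\ge\nu-O(n^{2/3}\log n).
\end{equation}
Combining Eqs.~\ref{eq:H}, \ref{eq:No}, \ref{eq:nu} and \ref{eq:F}, the number of gates is
\begin{equation}
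H+N_{\rm o}+(F+N_{\rm r}+N_{\rm i})\ge3n-O(n/\log n),
\end{equation}
which is the lower bound in Eq.~\ref{eq:mainfull}.

For exact preparation, neither lower bound is affected if \textsc{not} gates are free, so that gates may also be controlled on $\ket{0}$. A \textsc{not} gate only attaches a sign to each walk. At maximal purity the final weights sum to one, so every walk of non-zero probability must end with a positive sign, and the \textsc{not} gates can be deleted.

\section{Conclusions}

A pseudo-pure state of maximal purity can be prepared by spatial averaging on any number of spins, with no labelling spin and with a linear number of controlled-transfer gates. To leading order the cost is exactly three gates per spin when all pairs are coupled, and exactly four on a chain. Six gates per spin suffice on a chain even when the polarizations are unknown.

The lower bounds concern ideal controlled-transfer gates, and they require every product operator to have roughly the right coefficient, in the sense of Eq.~\ref{eq:loose}. They do not cover other pulse sequences, or approximation in the Frobenius norm used in Ref.~\cite{KRJ}. The lower-order terms remain open. In particular, we do not know whether $4n-7$ is the exact minimum on a chain.

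\end{document}
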